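\documentclass[prb,twocolumn,amsmath,amssymb,aps]{revtex4}

\newcommand\tr{\text{Tr}}
\newcommand\Av{\mathbb{E}}
\newcommand\sd{\triangle}
\newcommand\cA{\mathcal{A}}

\begin{document}

\title{Persistence of first-order transitions in frustrated magnets with impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $O(n)\times O(m)$ magnets with quenched impurities coupled to the energy. Near four dimensions, we show that the absence of a stable weak-coupling fixed point (for $3\leq n\leq21$ when $m=2$) holds at every loop order, with or without replica symmetry breaking. We then prove, for a lattice model with the same symmetry and in every dimension $d\geq3$, that a first-order transition with nonzero latent heat survives weak disorder. For a Gaussian random mass, its width in a sample of size $L$ is of order $L^{-d/2}$ exactly. Continuous symmetry therefore does not force impurities to make the transition continuous.
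\end{abstract}

\maketitle

Whether a phase transition keeps its character in an impure sample is a basic question of statistical physics. For continuous transitions, the answer is organized by the Harris criterion\cite{harris} and by the bound $\nu\geq2/d$ of Chayes \emph{et al.}\cite{ccfs} For discontinuous ones, Imry and Wortis\cite{imry} compared the free energy that a domain gains from the impurities with the cost of its wall, and concluded that the discontinuities can be reduced or removed. Aizenman and Wehr\cite{aw} (AW) made this rounding a theorem in low dimensions.

Frustrated magnets with noncollinear order are a natural testing ground. Their symmetry is $O(n)\times O(m)$, and in $d=4-\epsilon$ the pure theory has no stable fixed point when $n$ is below a critical value\cite{reviews} whose expansion is now known to six loops.\cite{sixloop} Serreau and Tissier\cite{st} added a random mass and carried out a replica-symmetric two-loop calculation. They found that disorder restores a stable fixed point only in a window of $n$ of width of order $\epsilon^2$. Below this window the transition appears to remain of first order. They regarded this as conflicting with AW, which they took to exclude a latent heat for continuous spins in $d<4$. They proposed three ways out: a first-order transition without latent heat, replica symmetry breaking, or a nonperturbative fixed point.

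The AW theorem has two parts.\cite{aw,gal} For $d\leq2$, the free energy is differentiable in any parameter to which suitable independent randomness is added. For $d\leq4$, the free energy of a rotation-invariant system is differentiable at zero \emph{vector} field if an isotropic random vector field is present. A random mass is not such a field, so the theorem is silent for $d>2$, as was already clear in Cardy's work.\cite{cardy} This does not tell us whether a latent heat can actually survive. The domain argument suggests that it can, and so does numerical work on Potts models.\cite{potts} However, the proofs of phase coexistence in random systems rely on a symmetry which exchanges the phases.\cite{bk,kuelske,dz,chen} An approach without symmetry was sketched by Zahradn\'{\i}k\cite{zahradnik} for spins with finitely many values. With continuous symmetry, first-order transitions have been proved in pure models by reflection positivity,\cite{csz} a property which impurities destroy. To our knowledge, no proof covers the case of interest here, where the two phases are unrelated by symmetry, one of them supports spin waves, and disorder is present.

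In this report, we first extend the result of Ref.~\onlinecite{st} to all loop orders and to broken replica symmetry. We then introduce a lattice model with the same symmetry and the same kind of disorder, and prove that it has a latent heat for all $d\geq3$. The proof uses neither replicas nor expansions. It combines a geometrical construction, an entropy inequality, and a bound on the disorder fluctuations, and it also gives the finite-size width of the transition.

Let us begin with the field theory. The order parameter is an $n\times m$ matrix $\phi$, with $n\geq m\geq2$. We write $\rho=\tr\,\phi^T\phi$ and $\tau=\tr\,(\phi^T\phi)^2$. With $o$ replicas, the quartic potential is
\begin{equation}
U=\sum_{l=1}^o\Big(\frac{u_1}8\rho_l^2+\frac{u_2}4\tau_l\Big)
+\sum_{a=0}^p\frac{w_a}8\sum_{I\in\mathcal I_a}\rho_I^2 ,
\label{potential}
\end{equation}
where $\rho_I=\sum_{l\in I}\rho_l$. Here $\mathcal I_0$ consists of one block containing all replicas, and $\mathcal I_1,\dots,\mathcal I_p$ are successively finer partitions into blocks of equal size. This is the $p$-step symmetry breaking scheme of Ref.~\onlinecite{dhss}, and $p=0$ is the theory of Ref.~\onlinecite{st}. The physical region for noncollinear order is $u_2>0$, $mu_1+2u_2>0$, $w_a\leq0$. At each order, the minimally subtracted $\beta$ functions are polynomials in the block sizes. Identities derived for integer sizes therefore hold in the replica limit.

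At $u_2=0$ each replica has an $O(nm)$ symmetry, so $\beta_2$ is divisible by $u_2$. At $u_1=u_2=0$ the theory is invariant under all rotations of the fields within each smallest block $I$. The Laplacians of $\sum_{l\in I}\rho_l^2$ and $\sum_{l\in I}\tau_l$ are proportional to $\rho_I$. Each of these two perturbations is thus a harmonic quartic polynomial plus a multiple of $\rho_I^2$, and the latter only shifts $w_p$. The harmonic quartics of a block form an irreducible representation, which occurs once among the quartic polynomials. By Schur's lemma, the linearized flow multiplies both perturbations by the same factor. Hence, to all orders,
\begin{equation}
\beta_1=\gamma u_1+\chi_1,\qquad \beta_2=u_2(\gamma+\chi_2),
\label{structure}
\end{equation}
where $\gamma$ depends only on $\epsilon$ and the $w_a$. The functions $\chi_1$ and $\chi_2$ do not depend on $\epsilon$, and are at least of second and first order in $(u_1,u_2)$, respectively.

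At one loop, the flow of the potential is $-\epsilon U+v_4\sum_{ij}(\partial_i\partial_jU)^2$, with $v_4=1/(32\pi^2)$. The cross term between $w_a\rho_I^2/8$ and a quartic polynomial $P$ in the fields of $I$ is $v_4w_a(24P+\rho_I\nabla^2P)$. It follows that $\gamma=-\epsilon+24v_4\sum_aw_a+O(w^2)$. The leading terms of $\chi_1$ and $\chi_2$ are those of the pure theory:\cite{st}
\begin{align*}
\chi_1&=2v_4\big[(mn+8)u_1^2+4(m+n+1)u_1u_2+12u_2^2\big],\\
\chi_2&=4v_4\big[6u_1+(m+n+4)u_2\big].
\end{align*}
If $|u|$ denotes the size of all the couplings together, we obtain
\begin{equation}
\begin{split}
&u_2\beta_1-u_1\beta_2=2v_4u_2\big[\mathcal Q+O\big(|u|(u_1^2+u_2^2)\big)\big],\\
&\mathcal Q=(mn-4)u_1^2+2(m+n-2)u_1u_2+12u_2^2 .
\end{split}
\label{angle}
\end{equation}
Both $\epsilon$ and the disorder have dropped out of the leading term. The form $\mathcal Q$ is positive definite for $n_0^-<n<n_0^+$, where
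\begin{equation}
n_0^\pm=5m+2\pm2\sqrt{6(m-1)(m+2)} .
\end{equation}
This covers $3\leq n\leq21$ for $m=2$, and $m\leq n<n_0^+$ for $m\geq3$.

For these values, at any loop order and for any $p$, the bracket in Eq.~(\ref{angle}) is positive in a neighborhood of the origin which does not depend on $\epsilon$. In this neighborhood, and for $u_2>0$, the polar angle of $(u_1,u_2)$ increases strictly along the infrared flow $\dot u=-\beta$. There is consequently no fixed point or cycle with $u_2>0$, not even of order $\sqrt\epsilon$. The fixed points with $u_2=0$ and $u_1>0$ cannot be approached, and those with $u_1=u_2=0$ are repulsive because $\gamma<0$ for small $w_a\leq0$. In the case $n=m=2$, the form $\mathcal Q=4u_2(u_1+3u_2)$ is still positive in the physical region, and the same conclusion holds at one loop. Related one-loop observations were made for cubic magnets in Refs.~\onlinecite{cardy} and \onlinecite{kogan}. Thus replica symmetry breaking does not supply the missing fixed point.

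We now turn to the existence of a latent heat, which perturbation theory cannot decide. Consider a periodic cubic lattice $\Lambda$ of side $L=2^k\geq4$ and volume $V=L^d$. Each site carries a matrix $\phi_x$ which either vanishes or is a frame, $\phi_x^T\phi_x=\mathbf 1/m$. These two options mimic the paramagnetic and ordered minima of a Landau potential, and we call a site empty or occupied according to whether $\rho_x=0$ or $1$. We allow any $n\geq m\geq1$ with $n\geq2$. The frames form a compact homogeneous manifold of dimension $D=nm-m(m+1)/2\geq1$. The single-site measure gives weight $1/2$ to $\phi=0$ and spreads the other half uniformly over the frames. The Hamiltonian is
\begin{equation}
\begin{split}
H&=\sum_{\langle xy\rangle}e_{xy}+\sum_x(r+\omega_x)\rho_x,\\
e_{xy}&=\frac{J_{xy}}2\rho_x\rho_y\|\phi_x-\phi_y\|^2+K(\rho_x-\rho_y)^2 ,
\end{split}
\label{model}
\end{equation}
with $\|\phi\|^2=\tr\,\phi^T\phi$ and $0<J_0\leq J_{xy}\leq J<K$. For uniform exchange, $e_{xy}$ is the usual gradient term $J\|\phi_x-\phi_y\|^2/2$ plus the amplitude stiffness $(K-J/2)(\rho_x-\rho_y)^2$. Every sample is invariant under $O(n)\times O(m)$.

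Let $\xi_x$ collect the random mass $\omega_x$ and the $d$ couplings on the bonds leaving $x$ in the positive directions. The $\xi_x$ are independent and identically distributed, and $\Av$ denotes their average. For two independent draws, put $X=|\omega-\omega'|+2\sum|J_{xy}-J'_{xy}|$, the sum running over the $d$ bonds. We measure the strength of disorder by a number $\sigma$ such that
\begin{equation}
\Av\cosh(\lambda X)\leq e^{\lambda^2\sigma^2/2}\quad\text{for all real }\lambda .
\label{sigma}
\end{equation}
This includes any distribution with $X\leq\sigma$. It also includes uniform exchange with Gaussian masses of variance $\sigma^2/2$, which is the disorder of Ref.~\onlinecite{st}.

We write $F=-T\ln Z$ and $f=\Av F/V$. As the bond energies are bounded, $f$ has a limit $f_\infty$ for $L\to\infty$ by the usual subadditivity argument. The density $\bar\rho(r)=\partial_rf=\Av\langle\rho_x\rangle$ is continuous and strictly decreasing. Given all other sites, the probability that $x$ is occupied lies between the two values $[1+e^{(r+\omega_x\pm4dK)/T}]^{-1}$. For $0<\delta<1/2$, there are therefore unique numbers $r_1<r_0$, bounded uniformly in $L$, such that
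\begin{equation}
\bar\rho(r_1)=1-\delta,\qquad\bar\rho(r_0)=\delta .
\end{equation}
Their difference $\Delta=r_0-r_1$ is the width of the transition. Our main result is the following.

\emph{Let $d\geq3$ and $0<\delta\leq(K-J)/(4K)$. There are constants $c_1,C_1>0$, depending only on $d$ and $\delta$, such that $T+\sigma\leq c_1(K-J)$ implies, for every $L$,}
\begin{equation}
\Delta\leq C_1\big(\sigma L^{-d/2}+TL^{-d}\big).
\label{width}
\end{equation}
\emph{As $L\to\infty$, $r_0$ and $r_1$ converge to a point $r_c(T)$ where $\partial_rf_\infty$ jumps by at least $1-2\delta$. If in addition $T$ is below a threshold depending only on $d,n,m,\delta,J_0,J$, then at fixed $r=r_c(T)$ the derivative $\partial_Tf_\infty$ also jumps, and the latent heat per site obeys}
\begin{equation}
\mathcal L\geq\frac D8\,T\ln\frac JT>0 .
\label{latent}
\end{equation}

The idea is to cut each configuration into a dense and a dilute region, and to compare them with the equilibrium states at $r_1$ and $r_0$. No information on correlations in these states will be needed, which is why the spin waves cause no difficulty. Until Eq.~(\ref{width}) is proved, $C$ denotes constants which depend only on $d$.

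We first need some elementary geometry. For $A\subset\Lambda$, let $\partial A$ be the set of bonds joining $A$ to its complement $A^c$, and let $\sd$ denote the symmetric difference. If $Q$ is a box with sides at most $2\ell$, and $\partial_QA$ is the part of $\partial A$ inside $Q$, then
\begin{equation}
\min\big(|Q\cap A|,|Q\setminus A|\big)\leq4\ell\,|\partial_QA| .
\label{poincare}
\end{equation}
Indeed, join each site of $Q\cap A$ to each site of $Q\setminus A$ by changing the coordinates one after the other. Every such path uses a bond of $\partial_QA$, and each bond is used by at most $2\ell|Q|$ paths. Since the larger of the two sets has at least $|Q|/2$ sites, Eq.~(\ref{poincare}) follows.

For $0\leq j\leq k$, divide $\Lambda$ into cubes of side $\ell=2^j$, and let $A_j$ be the union of the cubes of which $A$ fills more than half. Thus $A_0=A$, while $A_k$ is $\emptyset$ or $\Lambda$. Summing Eq.~(\ref{poincare}) over the cubes gives
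\begin{equation}
|A\sd A_j|\leq4\ell\,|\partial A| .
\label{coarse}
\end{equation}
For $0<|A|\leq V/2$, choose the smallest $j$ with $\ell^d\geq2|A|$. Then $A_j$ is empty, and we recover the isoperimetric inequality $|A|\leq C|\partial A|^{d/(d-1)}$.

Let $\cA_t$ be the family of sets $A$ for which some nearest-neighbor walk of at most $t$ steps, starting at the origin, runs through every bond of $\partial A$. A set is fixed by its boundary up to complementation, so $|\cA_t|\leq2(4d)^t$. We claim that for every $\theta>0$ there is an integer $M=M(d,\theta)$ such that each $E\subset\Lambda$ has an approximation $A=A(E)$ with
\begin{equation}
|A\sd E|\leq\theta V,\qquad A\in\cA_{M|\partial A|},
\label{approx}
\end{equation}
and such that $A$ and $E$ agree at both ends of every bond of $\partial A$.

To construct it, call clusters the connected components of $A$ and of $A^c$, and let $N$ be their total number. Fix a small $\kappa>0$ and start from $A=E$. We stop if $N=1$ or if
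\begin{equation}
|\partial A|\geq\kappa LN^{1-1/d}.
\label{stop}
\end{equation}
Otherwise, at least $N/2$ clusters have volume at most $V/2$, and the boundaries of all clusters add up to $2|\partial A|$. One of these $N/2$ clusters therefore has fewer than $4\kappa(V/N)^{1/d}$ boundary bonds. By isoperimetry, its volume is at most $C\kappa^{d/(d-1)}(V/N)^{1/(d-1)}$. We flip this cluster, that is, move it from $A$ to $A^c$ or conversely, and repeat.

A flip erases the boundary of the cluster and does not touch the ends of the remaining boundary bonds. Hence $A$ and $E$ always agree at these ends. Each flip also lowers $N$, so the total flipped volume is at most
\[
C\kappa^{d/(d-1)}\sum_{N=1}^V(V/N)^{1/(d-1)}\leq2C\kappa^{d/(d-1)}V ,
\]
where we used $d\geq3$. We choose $\kappa$ so that this is at most $\theta V$.

It remains to find the walk. If $N=1$, the boundary is empty and there is nothing to do. Otherwise, split $\partial A$ into connected pieces, two bonds being adjacent when they lie on a common plaquette. There are at most $N-1+d$ pieces, by a parity argument of the kind used in Ref.~\onlinecite{timar}. Any union of pieces meets every plaquette in an even number of bonds. It is thus the boundary of a set as soon as it meets each of the $d$ coordinate loops of the torus evenly, which holds for a fraction at least $2^{-d}$ of all unions. The corresponding sets are unions of clusters, and these have only $2^{N-1}$ distinct boundaries. This proves the count.

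A piece with $b$ bonds is covered by a closed walk of at most $Cb$ steps, which runs twice along the edges of its plaquettes. Now divide $\Lambda$ into cubes of dyadic side $\ell$, with $\ell\leq LN^{-1/d}<2\ell$. Visit these cubes in serpentine order, making a detour of at most $2d\ell$ steps to reach each piece and covering it on the way. The total length is at most $C|\partial A|+CLN^{1-1/d}$. By Eq.~(\ref{stop}), this is at most $M|\partial A|$, and Eq.~(\ref{approx}) is established.

Let us next bound the free energy of a region of arbitrary shape. Let $H_A(r)$ contain the terms of $H$ which involve only sites of $A$. For $i=0,1$, let $F_A^i$ be the free energy of $H_A(r_i)$ under the constraint $\rho_x=i$ at every site of $A$ adjacent to $A^c$. As in the AW argument, we introduce the fluctuation of the \emph{total} free energy which is due to the impurities in $A$,
\begin{equation}
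Y_A^i=\Av F(r_i)-\Av\big[F(r_i)\,\big|\,\xi_x,\ x\in A\big].
\end{equation}
We shall show that, for every set $A$ and every sample,
\begin{equation}
F_A^i\geq f(r_i)|A|-Y_A^i-(iJ+\delta K)|\partial A| .
\label{glue}
\end{equation}

Let $S(\mu)\geq0$ be the relative entropy of a probability measure $\mu$ with respect to the product of single-site measures. The Gibbs principle states that $F$ is the minimum of $\langle H\rangle_\mu+TS(\mu)$. Let $\mu$ be the Gibbs measure on $\Lambda$ at $r_i$, and $\mu_B$ its marginal on a set $B$. Order the sites. By the chain rule, $S(\mu)=\sum_xS_x$, where $S_x$ is the mean relative entropy of the law of $\phi_x$ conditioned on the preceding sites. By convexity, conditioning on fewer sites can only lower this quantity, so $S(\mu_B)\leq\sum_{x\in B}S_x$. All translates of $B$ have the same disorder average, and averaging over them gives $\Av S(\mu_B)\leq|B|\,\Av S(\mu)/V$. This is a form of Shearer's inequality.\cite{shearer} Moreover, $e_{xy}\geq0$, and $B$ contains at most $|B|$ bonds in each direction, so that $\Av\langle H_B\rangle\leq|B|\,\Av\langle H\rangle/V$. Together,
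\begin{equation}
\Av\big[\langle H_B\rangle+TS(\mu_B)\big]\leq f(r_i)|B| .
\label{shearer}
\end{equation}

Now take $B=A^c$ and an independent sample $\xi'$. Consider the hybrid sample which equals $\xi$ on $A$ and $\xi'$ on $B$. As a trial state for it, use the product of the constrained Gibbs measure in $A$ and of the marginal $\mu_B$ of the sample $\xi'$. Then average over $\xi'$. The free energy of the hybrid averages to $f(r_i)V-Y_A^i$. In the trial free energy, $A$ contributes $F_A^i$, and $B$ contributes at most $f(r_i)|B|$. For a bond of $\partial A$, the end in $B$ has $\rho\neq i$ with mean probability $\delta$, which costs $K$. If both ends are occupied, the mean cost is at most $J$, because $\mu_B$ is invariant under $\phi\to-\phi$. We obtain
\[
f(r_i)V-Y_A^i\leq F_A^i+f(r_i)|B|+(iJ+\delta K)|\partial A| ,
\]
which is Eq.~(\ref{glue}).

The last ingredient is a bound on $Y_A=Y_A^1+Y_{A^c}^0$ which holds for all $A$ at once. We adapt the coarse graining of Fisher, Fr\"ohlich, and Spencer,\cite{ffs} which Ding and Zhuang\cite{dz} applied to free-energy differences generated by a symmetry. Here, conditional averaging takes the place of the symmetry.

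For $B\subset A$, reveal the variables $\xi_x$ of $A\setminus B$ one at a time. This writes $Y_A^i-Y_B^i$ as a sum of martingale increments. Replacing one $\xi_x$ changes $F$ by at most $X$. By Jensen's inequality and the symmetry between the two draws, the conditional mean of the exponential of $\lambda$ times an increment is at most $\Av\cosh(\lambda X)$. Equation (\ref{sigma}) then bounds $\Av e^{\lambda(Y_A^i-Y_B^i)}$ by $e^{\lambda^2\sigma^2|A\setminus B|/2}$. For general $A$ and $B$, passing through $A\cap B$ and $A^c\cap B^c$ writes $Y_A-Y_B$ as a sum of four such terms, and H\"older's inequality gives
\begin{equation}
\Av\, e^{\lambda(Y_A-Y_B)}\leq e^{8\lambda^2\sigma^2|A\sd B|}.
\label{subgauss}
\end{equation}
We now deduce that there is a random variable $R$ such that
\begin{equation}
Y_A\leq C\sigma t+R,\qquad \Av R\leq C\sigma\sqrt V ,
\label{chain}
\end{equation}
simultaneously for all $t\geq0$ and $A\in\cA_t$. We may assume $\sigma>0$, since otherwise $Y_A=0$.

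Fix $j<k$, $\ell=2^j$, and an integer $z\geq1$. Let us count the possible sets $A_j$ for $A\in\cA_t$ with $t=z\ell^{d-1}$. Consider a face between a cube inside $A_j$ and a cube outside it. By Eq.~(\ref{poincare}), the box formed by these two cubes contains at least $\ell^{d-1}/8$ bonds of $\partial A$. A bond lies in at most $2d$ such boxes, so there are at most $q=16dz$ faces. They determine $A_j$ up to complementation.

We count the choices of faces in two ways. The lattice of cubes has $d\,2^{d(k-j)}$ faces, which gives at most $e^{Cz(k-j+1)}$ choices. Alternatively, each face belongs to a cube visited by the walk, and is specified by a visited site and one of $2d$ directions. List the faces in the order of these visits, repeating the last one so as to have $q$ entries. The successive displacements consist of $dq$ integers whose absolute values sum to at most $t$. The number of nonempty lists is thus at most
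\[
(2d)^q\,2^{dq}\binom{t+dq}{dq}\leq e^{Cz(j+1)} .
\]
Hence $A_j$ takes at most $e^{Ca_jz}$ values, with $a_j=1+\min(j,k-j)$. The same form of bound holds for the pair $(A_j,A_{j+1})$, because $\cA_t$ increases with $t$ and $a_{j+1}\leq2a_j$. By Eq.~(\ref{coarse}), each pair satisfies $|A_j\sd A_{j+1}|\leq12z\ell^d$.

Define
\[
R_j=\sup_{z\geq1}\ \max_{A\in\cA_{z\ell^{d-1}}}
\Big[\frac{Y_{A_j}-Y_{A_{j+1}}}{\sigma\ell^{d/2}}-C_2a_jz\Big].
\]
We bound $e^{R_j}$ by a sum over $z$ and over the pairs, and use Eq.~(\ref{subgauss}). For a large enough $C_2=C_2(d)$, this gives $\Av e^{R_j}\leq\sum_z2^{-z}=1$, so that $\Av R_j\leq0$. For an arbitrary $t$ and $A\in\cA_t$, choose $z=1+\lfloor t\ell^{1-d}\rfloor$ at each scale and add up the scales:
\[
Y_A\leq Y_{A_k}+\sigma\sum_{j<k}\ell^{d/2}\big[R_j+C_2a_j(1+t\ell^{1-d})\big].
\]
The coefficient of $t$ is controlled by $\sum_j(j+1)2^{-j(d-2)/2}$, which converges for $d\geq3$. Next, $a_j\leq k-j+1$ gives $\sum_ja_j\ell^{d/2}\leq C\sqrt V$. Finally, $Y_{A_k}\leq\max(Y_\emptyset,Y_\Lambda)$. These two variables have zero mean, so the mean of their maximum is at most $4\sigma\sqrt V$ by Eq.~(\ref{subgauss}). This proves Eq.~(\ref{chain}).

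We are now in a position to estimate the width. Define an intermediate mass $r$ by
\begin{equation}
f(r_1)+r-r_1=f(r_0).
\label{tangent}
\end{equation}
Between $r_1$ and $r_0$, the slope of $f$ lies in $[\delta,1-\delta]$. It follows that $r_1\leq r\leq r_0-\delta\Delta$, and therefore
\begin{equation}
f(r)\leq f(r_0)-\delta^2\Delta .
\label{upper}
\end{equation}
To get an opposite inequality, take $\theta=\delta^2/2$. For a configuration with occupied set $E$, let $A=A(E)$. Every bond of $\partial A$ has an occupied end in $A$ and an empty end in $A^c$, and costs exactly $K$. Changing the mass from $r$ to $r_1$ in $A$, and to $r_0$ in $A^c$, we find
\[
\begin{split}
H(r)\geq{}&H_A(r_1)+H_{A^c}(r_0)+K|\partial A|\\
&+(r-r_1)|A|-\Delta\,|A\sd E| .
\end{split}
\]
The last term is at least $-\theta\Delta V$. We integrate over the configurations with a given $A$, retaining only the constraints at the ends of $\partial A$. This produces $F_A^1+F_{A^c}^0$, to which we apply Eq.~(\ref{glue}). By Eq.~(\ref{tangent}), the volume terms add up to $f(r_0)V$ whatever the set $A$. The remaining cost per bond is $K-J-2\delta K\geq(K-J)/2$. Hence
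\begin{equation}
\begin{split}
Z(r)\leq{}& e^{-[f(r_0)-\theta\Delta]V/T}\\
&\times\sum_A e^{[Y_A-(K-J)|\partial A|/2]/T},
\end{split}
\end{equation}
where the sum runs over the sets with $A\in\cA_{M|\partial A|}$. At most $2(4d)^{Mb}$ of them have $|\partial A|=b$, and for these $Y_A\leq C\sigma Mb+R$. The sum is therefore at most $4e^{R/T}$ provided that
\[
(K-J)/2\geq CM\sigma+T\,[M\ln(4d)+\ln2] ,
\]
which fixes $c_1$. Taking the logarithm and averaging, we get
\begin{equation}
f(r)\geq f(r_0)-\frac{\delta^2\Delta}2-\frac{C\sigma\sqrt V+T\ln4}V .
\end{equation}
Comparison with Eq.~(\ref{upper}) proves Eq.~(\ref{width}).

The jump of the density follows by concavity. The tangents to $f$ at $r_1$ and $r_0$ have slopes $1-\delta$ and $\delta$, and $|\partial_rf|\leq1$. Along any subsequence on which $r_1$ converges, they tend to two tangents to $f_\infty$ at one and the same point. A concave function has at most one point with these two tangent slopes. This point is $r_c$.

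Let us finally extract the latent heat, allowing $C$ to depend on $n$ and $m$ as well. Put $h_i=\partial_Tf(T,r_i)=\Av S(\mu)/V$, which is minus the entropy per site. The relative entropy $S(\mu)$ is the sum of two terms. The first is that of the occupied set $E$, and lies between $0$ and $V\ln2$. The second is the thermal mean of the relative entropy $S_E$ of the frames at fixed $E$. If $W$ is the exchange part of $H$, then $S_E+\langle W\rangle_E/T=-\ln\int e^{-W/T}$, the integral being over the frames on $E$ with the uniform probability measure. For $T\leq J$, restrict all the frames to one ball of radius $\sqrt{T/J}$, where each bond costs at most $2T$. This gives
\begin{equation}
S_E+\frac{\langle W\rangle_E}T\leq g|E|,\qquad g=\frac D2\ln\frac JT+C .
\label{entropy}
\end{equation}
Both terms on the left are nonnegative. In particular $h_0\leq\ln2+\delta g$ and $h_1\leq\ln2+g$.

For a lower bound on $h_1$, keep only the bonds along the first axis which do not cross a fixed hyperplane. Let $W'\leq W$ be their exchange energy, and $N'$ the number of them with both ends occupied. They form open chains, so the frames can be integrated one at a time, each bond giving a factor at most $C(gT/J_0)^{D/2}$ in $\int e^{-W'/(gT)}$. The Gibbs principle and Eq.~(\ref{entropy}) yield
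\[
\begin{split}
S_E&\geq-\frac{\langle W'\rangle_E}{gT}-\ln\int e^{-W'/(gT)}\\
&\geq-V+N'\Big[\frac D2\ln\frac{J_0}{gT}-C\Big].
\end{split}
\]
The bracket is positive at low temperature, and at $r_1$ we have $\Av\langle N'\rangle\geq(1-2\delta)(1-1/L)V$. Therefore
\[
\liminf_{L\to\infty}(h_1-h_0)\geq(1-3\delta)\frac D2\ln\frac JT-O\Big(\ln\ln\frac JT\Big).
\]
Since $\delta<1/4$, this exceeds $(D/8)\ln(J/T)$ for small $T$.

By the Gibbs principle, $f$ is jointly concave in $(T,r)$. Along a subsequence, its tangent planes at $(T,r_0)$ and $(T,r_1)$ converge to tangent planes of $f_\infty$ at $(T,r_c)$. Restricting them to $r=r_c$ shows that $\partial_Tf_\infty$ jumps by at least $\liminf(h_1-h_0)$. This proves Eq.~(\ref{latent}) and completes the proof. Equation (\ref{entropy}) also shows that the two phases differ magnetically. The bond average of $\Av\langle\tr\,\phi_x^T\phi_y\rangle$ is at most $\delta$ at $r_0$, and at least $1-2\delta-gT/(dJ_0)$ at $r_1$.

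The result is optimal in two respects. First, for Gaussian masses, AW exclude the jump when $d\leq2$. Second, the exponent in Eq.~(\ref{width}) cannot be improved, as the argument of Ref.~\onlinecite{ccfs} shows. Take uniform exchange and Gaussian masses of variance $\sigma^2/2$. Changing $r$ by $\Delta$ amounts to shifting all the $\omega_x$ by $\Delta$, which changes their joint law by at most $\Delta\sqrt{V/\pi}/\sigma$ in total variation. The density must change by $1-2\delta$, so that
\begin{equation}
\Delta\geq\sqrt\pi\,(1-2\delta)\,\sigma L^{-d/2}.
\end{equation}
The width is thus of order $L^{-d/2}$ exactly, against at most $L^{-d}$ without impurities. This establishes, for the model (\ref{model}), the scaling anticipated for disordered first-order transitions.\cite{maiorano}

We can now return to the puzzle of Ref.~\onlinecite{st}. Of its three scenarios, replica symmetry breaking is excluded at weak coupling by Eq.~(\ref{angle}). The other two were introduced to comply with a general prohibition of latent heat for continuous spins below four dimensions. The model (\ref{model}) in $d=3$ shows that no such prohibition exists, for any $n$ and $m$, including the physical cases $m=2$ and $n=2,3$. The runaway flow can therefore be read in the usual way, as the sign of a first-order transition.

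Two questions are left open. Our lattice transition is strongly of first order, and the proof requires $K>J$. We have not proved that the weak, fluctuation-driven transition of the quartic theory survives in $d=3$, and impurities may well make it continuous in real materials. We have also proved only short-range magnetic order in the dense phase. Long-range order is expected there, and establishing it would add a jump of the magnetization to that of the energy.

\end{document}
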